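\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sp}{(\mathrm S_p)}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title{Fine continuity for Sobolev and $\BV$ functions\\
without a Poincar\'e inequality
\footnote{{\it Keywords\,}: metric measure space, Sobolev inequality, capacity,
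fine topology, Choquet property, Lebesgue point, bounded variation, varifold.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a complete metric measure space support a $p$-Sobolev inequality on small
balls, where $1\le p<\infty$. We show that this assumption alone gives the
Choquet, Kellogg and quasi-Lindel\"of properties of the $p$-fine topology, and
fine continuity and Lebesgue points quasieverywhere for Newton-Sobolev
functions. When $p=1$, a $\BV$ function has boundedly many limit values, and is
finely continuous in the sense of multiple limits, outside a set of zero
codimension $1$ Hausdorff measure. The proofs rest on an estimate for the
$p$-capacity that turns out to characterize the Sobolev inequality.
\end{abstract}

\section{Introduction}

The pointwise theory of Sobolev and $\BV$ functions on a metric space has been
developed under two assumptions: the measure is doubling, and a Poincar\'e
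inequality holds. For $p>1$, Newton-Sobolev functions then have Lebesgue points
\cite{KL} and are finely continuous \cite{JB,Kor} outside a set of zero
$p$-capacity, and the fine topology has the Choquet and Kellogg properties
\cite{BBL}. For $p=1$, Lebesgue points were obtained in \cite{KKST}. Building on
\cite{A,LS}, Lahti \cite{L1} introduced the $1$-fine topology and proved that
$\BV$ functions are finely continuous in the sense of multiple limits. The
Choquet and Kellogg properties followed in \cite{L3}; see \cite{LL} for recent
work in the same setting.

A Poincar\'e inequality says that every ball is well connected. This excludes
many spaces on which one wants to do analysis. For instance, it may fail on a
minimal variety, whose sheets can touch along a small set. Such varieties do
satisfy a Sobolev inequality \cite{MS}.

In this paper we show that the Sobolev inequality is enough, for every
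$1\le p<\infty$. The properties of the fine topology are proved in
Theorem~\ref{thm:topology}, the results on Newton-Sobolev functions in
Theorem~\ref{thm:sobolev}, and those on $\BV$ functions in
Theorem~\ref{thm:BV}. Doubling need not be assumed, since it follows from the
Sobolev inequality. As an application, $p$-harmonic functions are continuous
outside a set of zero capacity, although Harnack's inequality can fail. All of
this applies to varifolds with bounded mean curvature, multiplicity at least one
and uniformly bounded local mass, in any dimension $n\ge2$ and any codimension.

The earlier proofs use the weak Harnack inequality, Cheeger's differentiable
structure, the relative isoperimetric inequality, or the self-improvement
theorem of Keith and Zhong \cite{KZ}. These all depend on the Poincar\'e
inequality. In particular, the Sobolev inequality does not self-improve
(Example~\ref{ex:no improvement}). We prove instead that the $p$-capacity is
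comparable, uniformly at all small scales, to a capacity on a tree that depends
only on the measures of balls. This comparison, together with doubling, is
\emph{equivalent} to the Sobolev inequality (Theorem~\ref{thm:capacity}). Our
hypothesis is thus optimal for the capacity estimate. We do not claim that it is
necessary for the qualitative consequences.

Dyadic potentials go back to Hedberg and Wolff \cite{HW}, who used them to prove
the Choquet and Kellogg properties in $\R^n$. Riesz-type capacities on Ahlfors
regular spaces were compared with tree capacities in \cite{ARSW}; see also
\cite{CILV} for comparisons of capacities on metric spaces. Our lower bound for
the capacity combines Maz'ya's truncation method with an inductive choice of
levels, in the spirit of \cite{KM}. The new point is to choose the levels for
all balls at once, so that the truncations have bounded overlap. Menne \cite{Me}
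earlier used several medians in place of a mean value on varifolds.

\section{Preliminaries}

Here we fix the notation and list the known results that will be used.

Throughout, $1\le p<\infty$, $(X,d)$ is a complete metric space, and $\mu$ is a
Borel regular outer measure that is positive and finite on every open ball
$B(x,r)$. Then $X$ is separable. We write $A(r):=\{x:\dist(x,A)<r\}$. A
\emph{cutoff function} between $B(x,s)$ and $B(x,t)$ is a $(t-s)^{-1}$-Lipschitz
function with values in $[0,1]$ that equals $1$ on the first ball and $0$ outside
the second.

A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each rectifiable curve $\gamma$ from $x$ to
$y$. The space $N^{1,p}(X)$ consists of the everywhere defined functions
$u\in L^p(X)$ with an upper gradient in $L^p(X)$, and $g_u$ is the minimal
$p$-weak upper gradient. We use freely the Leibniz and truncation rules from
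\cite[Chapter 2]{BB}, which hold in any metric measure space.

\begin{definition}
We say that $X$ satisfies $\Sp$ if there are $\kappa>1$, $C_S\ge1$ and $R>0$ such
that
\[
\left(\frac1{\mu(B)}\int_B|u|^{\kappa p}\,d\mu\right)^{1/\kappa}
\le \frac{C_S}{\mu(B)}\int_B\big(r^pg_u^p+|u|^p\big)\,d\mu
\]
whenever $B$ is a ball of radius $r\le R$ and $u\in N^{1,p}(X)$ vanishes outside
$B$.
\end{definition}

Doubling and a $(1,p)$-Poincar\'e inequality imply $\Sp$, by the
Sobolev-Poincar\'e inequality \cite[Chapter 4]{BB}. Also $(\mathrm S_1)$ implies
$\Sp$ for every $p$: apply it to $|u|^p$ and use Young's inequality. Constants
$C$ depend only on $p$, $\kappa$, $C_S$ and $R$, or on the doubling constant when
only doubling is assumed.

The next fact is known, see \cite{KMR}. We recall the short proof.

\begin{lemma}\label{lem:doubling}
If $\Sp$ holds, then $\mu(B(x,r))\le C\mu(B(x,r/2))$ for $r\le R$.
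\end{lemma}
\begin{proof}
Let $B_j:=B(x,(1+2^{-j})r/4)$ and $y_j:=\mu(B_j)/\mu(B(x,r))$. Testing $\Sp$ on
$B(x,r)$ with a cutoff function between $B_{j+1}$ and $B_j$ gives
$y_{j+1}^{1/\kappa}\le C2^{jp}y_j$. Hence
$y_j^{\kappa^{-j}}\le y_0\prod_{i\ge0}(C2^{ip})^{\kappa^{-i}}$. The left side
tends to $1$, because $\inf_jy_j>0$.
\end{proof}

This doubling property has the usual consequences at small scales. Small closed
balls are compact. There is also $Q>p$ such that
\begin{equation}\label{eq:Q}
\mu(B(y,t))\ge C^{-1}(t/r)^Q\mu(B(x,r))\quad
\text{for }y\in B(x,r),\ t\le 2r\le R/10 .
\end{equation}

For $r>0$ put
\[
\|u\|_r^p:=\int_X\big(g_u^p+r^{-p}|u|^p\big)\,d\mu,\qquad
\capa^r(A):=\inf\|u\|_r^p,
\]
where the infimum is over $u\in N^{1,p}(X)$ with $u\ge1$ on $A$. The usual
Sobolev capacity is $\capa_p:=\capa^1$. Each $\capa^r$ is countably subadditive,
$\mu(A)\le r^p\capa^r(A)$, and $\capa^r\le\capa^t\le(r/t)^p\capa^r$ for $t\le r$.
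Sets of zero capacity are called \emph{polar}, and \emph{quasieverywhere} (q.e.)
means outside a polar set.

A set $U$ is \emph{quasiopen} if there are open sets $O$ of arbitrarily small
capacity such that $U\cup O$ is open. A function is \emph{quasicontinuous} if
there are open sets $O$ of arbitrarily small capacity such that its restriction
to $X\setminus O$ is finite and continuous. The following theorem needs neither
doubling nor a Poincar\'e inequality.

\begin{theorem}[\cite{EP}]\label{thm:EP}
Every $u\in N^{1,p}(X)$ is quasicontinuous. For every $A\subset X$,
$\capa_p(A)=\inf\{\capa_p(O):O\supset A\text{ open}\}$.
\end{theorem}

Rescaling the metric shows that the second statement holds for each $\capa^r$.

Let $\mathcal H_r(A)$ be the infimum of $\sum_i\mu(B(x_i,t_i))/t_i$ over
countable covers of $A$ by balls of radii $t_i\le r$. The codimension $1$
Hausdorff measure is $\mathcal H:=\lim_{r\to0}\mathcal H_r$.

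For an open set $\Omega$, the total variation $\|Du\|(\Omega)$ is the infimum of
$\liminf_j\int_\Omega\lip u_j\,d\mu$ over locally Lipschitz functions $u_j\to u$
in $L^1_\loc(\Omega)$. Here $\lip$ is the pointwise upper Lipschitz constant,
which is an upper gradient. We write $u\in\BV(X)$ if $u\in L^1(X)$ and
$\|Du\|(X)<\infty$, and $P(E,\cdot):=\|D\chi_E\|$. The following facts do not
depend on a Poincar\'e inequality, see \cite{ADM,Mi}. The total variation extends
to a Borel measure, and $\|Du\|(X)$ is lower semicontinuous in $L^1_\loc(X)$. Sets
of finite perimeter form an algebra, and
$\int_\R P(\{u>t\},X)\,dt\le\|Du\|(X)$.

Suppose that $\psi\colon X\to[0,1]$ is Lipschitz with support in $\Omega$, and
that $\lip\psi$ vanishes outside a compact subset of $\Omega$. Multiplying the
approximating functions by $\psi$ gives
\begin{equation}\label{eq:leibniz}
\|D(\psi\chi_E)\|(X)\le P(E,\Omega)+\int_E\lip\psi\,d\mu .
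\end{equation}

\section{A characterization by means of the $p$-capacity}

In this section we assume only that $\mu$ is doubling for radii up to some $R>0$.
We build a tree out of balls and compare its capacity with $\capa^r$.

Let $r_k:=2^{-k}$, and let $m_0$ be the least integer with $r_{m_0}\le R/1000$. For
$k\ge m_0$ choose a maximal $r_k$-separated set $V_k\subset X$. We call its points
vertices, and regard vertices of different levels $k$ as distinct. Give each
$v\in V_{k+1}$ a \emph{parent} in $V_k$ at distance less than $r_k$.

Given $x\in X$, take $v\in V_n$ with $d(x,v)<r_n$. Its ancestor at level $k$ is at
distance less than $2r_k$ from $x$, and there are only finitely many such
vertices on each level. By K\"onig's lemma we can thus fix a branch
$(v_k(x))_{k\ge m_0}$ of the tree with $d(x,v_k(x))<2r_k$. For $v\in V_k$ set
\begin{gather*}
Q_v:=\{x:v_k(x)=v\},\qquad B_v:=B(v,4r_k),\qquad B_v^*:=B(v,6r_k),\\
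w(v):=r_k^{-p}\mu(B_v).
\end{gather*}
The sets $Q_v$ need not be measurable. If $x\in Q_v$, then
\[
B(x,2r_k)\subset B_v,\qquad B(x,4r_k)\subset B_v^*\subset B(x,8r_k).
\]
If $v'$ is the parent of $v$, then $B_v^*\subset B_{v'}$. The balls $B_v^*$ of one
level have bounded overlap.

Fix $m\ge m_0$. For a nonnegative function $a$ on $V^m:=\bigcup_{k\ge m}V_k$ define
\[
Ia(x):=\sum_{k\ge m}a_{v_k(x)},\qquad \|a\|^p:=\sum_{v\in V^m}a_v^p\,w(v).
\]
We call $a$ \emph{admissible} for $A\subset X$ if $Ia\ge1$ on $A$, and we let
$T_m(A)$ be the infimum of $\|a\|^p$ over admissible $a$. Taking suprema of
admissible functions shows that $T_m$ is countably subadditive. For $v\in V_k$ put
\[
\widehat a_v:=\max\{a_{v'}:v'\in V_k,\ d(v,v')\le20r_k\}.
\]
By doubling, $\|\widehat a\|\le C\|a\|$.

\begin{lemma}\label{lem:upper}
For all $A\subset X$ we have $\capa^{r_m}(A)\le(1+2^p)T_m(A)$.
\end{lemma}
\begin{proof}
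Let $a$ be admissible for $A\ne\emptyset$, and put
\[
g:=\sup_{k\ge m}\ \sup_{v\in V_k}r_k^{-1}a_v\chi_{B_v}.
\]
Then $\int g^p\,d\mu\le\|a\|^p$. Let $\zeta_k$ be $1$ on $[0,r_k]$, $0$ on
$[2r_k,\infty)$ and affine in between. For $x\in A$ the function
\[
\psi_x(t):=\min\Big\{1,\sum_{k\ge m}a_{v_k(x)}\zeta_k(t)\Big\}
\]
is absolutely continuous, $\psi_x(0)=1$, and $|\psi_x'|\le a_{v_k(x)}/r_k$ a.e.\ on
$(r_k,2r_k)$. Since $B(x,2r_k)\subset B_{v_k(x)}$, the function $g$ is an upper
gradient of $y\mapsto\psi_x(d(x,y))$. Therefore it is an upper gradient of the
lower semicontinuous function $u(y):=\sup_{x\in A}\psi_x(d(x,y))$. We have $u=1$ on
$A$ and $u\le\sum_{k\ge m}r_kg=2r_mg$. Thus $\|u\|_{r_m}^p\le(1+2^p)\|a\|^p$.
\end{proof}

For the opposite estimate we need a way of choosing levels. Call $v\in V_k$ and
$v'\in V_{k-1}$ \emph{adjacent} if $B_v^*\cap B_{v'}^*\ne\emptyset$. In particular, a
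vertex is adjacent to its parent. Given $F\colon V^m\to[0,\infty)$, let $F^-:=0$ on
$V_m$. For $v\in V_k$ with $k>m$, let $F^-(v)$ be the maximum of $F$ over the
vertices in $V_{k-1}$ adjacent to $v$. We say that $F$ is \emph{increasing} if
$F\ge F^-$, and then we write
\[
J_v:=(F^-(v),F(v)],\qquad h_v:=F(v)-F^-(v).
\]

\begin{lemma}\label{lem:levels}
If $F$ is increasing, then for all $y\in X$ and $t>0$,
\begin{gather}
\sum_{v\in V^m}\chi_{B_v^*}(y)\chi_{J_v}(t)\le C,\label{eq:overlap}\\
T_m\big(\{x:\sup\nolimits_kF(v_k(x))\ge t\}\big)\le Ct^{-p}\|h\|^p.
\label{eq:levelset}
\end{gather}
\end{lemma}
\begin{proof}
Suppose that $y\in B_{v'}^*\cap B_v^*$, where $v'\in V_j$, $v\in V_k$ and $j<k$.
Consecutive members of the sequence $v',v_{j+1}(y),\dots,v_{k-1}(y),v$ are adjacent.
So $F(v')\le F^-(v)$, and $J_{v'}\cap J_v=\emptyset$. Hence only one level
contributes to the sum in \eqref{eq:overlap}, and that sum is bounded.

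Next fix $x$ and $k$, and set $z_k:=v_k(x)$. For $j=k-1,\dots,m$ choose $z_j\in V_j$
adjacent to $z_{j+1}$ with $F(z_j)=F^-(z_{j+1})$. As $d(z_j,z_{j+1})<9r_j$, we have
$d(z_j,x)\le18r_j$, and so $d(z_j,v_j(x))\le20r_j$. Consequently
\[
F(v_k(x))=\sum_{j=m}^kh_{z_j}\le I\widehat h(x).
\]
Thus $\widehat h/t$ is admissible for the set in \eqref{eq:levelset}.
\end{proof}

\begin{theorem}\label{thm:capacity}
A complete metric measure space satisfies $\Sp$ if and only if, for some $R>0$, the
measure is doubling for radii up to $R$ and there is $C$ with
\begin{equation}\label{eq:main}
C^{-1}T_m(A)\le\capa^{r_m}(A)\le CT_m(A)
\quad\text{for all }A\subset X,\ m\ge m_0 .
\end{equation}
\end{theorem}

\begin{proof}
Assume $\Sp$. By Lemmas \ref{lem:doubling} and \ref{lem:upper}, only the first
inequality remains to be shown. By Theorem~\ref{thm:EP} it suffices to prove
$T_m(A)\le C\|u\|_{r_m}^p$ when $0\le u\in N^{1,p}(X)$ and $u\ge1$ on an open set
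containing $A$.

Let $\eta\in(0,1)$ be a constant to be fixed below, and define
\[
\lambda_v:=\inf\{t\ge0:\mu(B_v\cap\{u>t\})\le\eta\mu(B_v)\}.
\]
Then $\mu(B_v\cap\{u>\lambda_v\})\le\eta\mu(B_v)\le\mu(B_v\cap\{u\ge\lambda_v\})$.
Level by level, define the increasing function
\[
F(v):=\max\{\lambda_v,F^-(v)\}.
\]
If $x\in A$, then $\lambda_{v_k(x)}\ge1$ for large $k$. Hence
$T_m(A)\le C\|h\|^p$ by \eqref{eq:levelset}.

For $v\in V_m$ we have $h_v=\lambda_v$, and so
\begin{equation}\label{eq:top}
h_v^pw(v)\le\eta^{-1}r_m^{-p}\int_{B_v}u^p\,d\mu .
\end{equation}
Now let $v\in V_k$ with $k>m$ and $h_v>0$. Put $l:=F^-(v)$, so that
$l+h_v=\lambda_v$. The parent $v'$ of $v$ satisfies $l\ge\lambda_{v'}$. Therefore
\[
\mu(B_v^*\cap\{u>l\})\le\eta\mu(B_{v'})\le C\eta\mu(B_v^*).
\]
Let $\varphi$ be a cutoff function between $B_v$ and $B_v^*$, and let
$f:=\varphi\min\{(u-l)_+,h_v\}$. Then $f=h_v$ on a set of measure at least
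$\eta\mu(B_v)$. Moreover,
\[
f\le h_v\chi_{\{u>l\}},\qquad
g_f\le g_u\chi_{\{u\in J_v\}}+r_k^{-1}h_v\chi_{\{u>l\}} .
\]
Applying $\Sp$ to $f$ on $B_v^*$, we obtain
\[
\eta^{1/\kappa}h_v^p\le
\frac{C_0}{w(v)}\int_{B_v^*\cap\{u\in J_v\}}g_u^p\,d\mu+C_0\eta h_v^p ,
\]
with $C_0$ independent of $\eta$. Fix $\eta$ so that $C_0\eta\le\eta^{1/\kappa}/2$.
The last term can then be absorbed, giving
\[
h_v^pw(v)\le C\int_{B_v^*}\chi_{J_v}(u)\,g_u^p\,d\mu .
\]
We sum these inequalities by means of \eqref{eq:overlap} and add \eqref{eq:top}.
This yields $\|h\|^p\le C\|u\|_{r_m}^p$, as required.

Conversely, assume doubling and \eqref{eq:main}. Let $B$ be a ball of radius
$r\le r_{m_0}$, and take $m$ with $r_m\le r<2r_m$. Fix $q>p$ with
$\delta:=Q(1/p-1/q)<1$. Let $a$ be admissible for a measurable set $A\subset B$. We
may assume that $a_v=0$ when $Q_v\cap B=\emptyset$. The functions
$f_k:=\sum_{v\in V_k}a_v\chi_{B_v}$ satisfy $\sum_{k\ge m}f_k\ge1$ on $A$. By bounded
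overlap and \eqref{eq:Q},
\[
\int_Xf_k^p\,d\mu\le Cr_k^p\|a\|^p,\qquad
\sup_Xf_k^p\le Cr_k^p\Big(\frac r{r_k}\Big)^Q\frac{\|a\|^p}{\mu(B)} .
\]
It follows that
$\|f_k\|_{L^q}\le Cr_k(r/r_k)^\delta\|a\|\,\mu(B)^{1/q-1/p}$. Summing over $k$ gives
\[
\big(\mu(A)/\mu(B)\big)^{p/q}\le Cr^pT_m(A)/\mu(B).
\]
If $u\in N^{1,p}(X)$ vanishes outside $B$, we take $A=\{|u|>t\}$. Then
$T_m(A)\le Ct^{-p}\|u\|_r^p$ by \eqref{eq:main}. This is a weak-$L^q$ bound for $u$ on
$B$, and it implies $\Sp$ for any $1<\kappa<q/p$, with $r_{m_0}$ in place of $R$.
\end{proof}

\begin{remark}\label{rmk:content}
For $p=1$, $T_m$ is comparable to $\mathcal H_{4r_m}$. Indeed, let $a$ be admissible
for $A$, and let $S_v$ be the sum of $a$ over the strict ancestors of $v$. For each
$t\in(0,1)$, the balls $B_v$ with $S_v\le t<S_v+a_v$ cover $A$. The sum of the
corresponding $w(v)$ has mean value at most $\|a\|$ over $t$. In the other
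direction, a ball of radius $t\le4r_m$ meets boundedly many sets $Q_v$ of a level
$k\ge m$ with $r_k$ comparable to $t$.

Thus for $p=1$, \eqref{eq:main} is a boxing inequality, which was proved in
\cite{KKST} under a Poincar\'e inequality. In particular, under $(\mathrm S_1)$ the
polar sets are exactly the $\mathcal H$-null sets.
\end{remark}

\section{The $p$-fine topology}

From now on we assume $\Sp$. By Theorem~\ref{thm:capacity}, a set is polar if and
only if it is $T_m$-null for some, or all, $m\ge m_0$. Let $s:=1/(p-1)\in(0,\infty]$,
and let $\|\cdot\|_s$ be the quasinorm of $\ell^s$.

\begin{definition}
Put
\[
\theta_k(A,x):=\frac{r_k^p\capa^{r_k}(A\cap B(x,r_k))}{\mu(B(x,r_k))}.
\]
The set $A$ is \emph{$p$-thin} at $x$ if $\|(\theta_k(A,x))_{k\ge n}\|_s\to0$ as
$n\to\infty$. The set of points where $A$ is not $p$-thin is denoted by $b(A)$. A set
$U$ is \emph{$p$-finely open} if $U\cap b(X\setminus U)=\emptyset$.
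\end{definition}

So thinness means $\sum_k\theta_k^{1/(p-1)}<\infty$ for $p>1$, and $\theta_k\to0$ for
$p=1$. By subadditivity, the finely open sets form a topology. It contains all open
sets, and removing a polar set from a finely open set leaves it finely open. We
write $\overline A^p$ for the fine closure of $A$.

For $A\subset B(x,r)$, a cutoff function shows that the relative capacity
$\rcapa_p(A,B(x,2r))$ is at most $C\capa^r(A)$. The reverse estimate holds for small
$r$ as soon as $\int|u|^p\le Cr^p\int g_u^p$ for $u$ vanishing outside $B(x,2r)$.
This is the case under a Poincar\'e inequality, and so our topology is then the one
of \cite{JB,BBL,L1}.

For a finite Borel measure $\sigma$, define the Wolff-type potential
\[
W\sigma(x):=\left\|\left(\frac{\sigma(B^*_{v_k(x)})}{w(v_k(x))}\right)_{k\ge m_0}\right\|_s .
\]

\begin{lemma}\label{lem:wolff}
For $t>0$ we have $\capa_p(\{W\sigma>t\})\le C\sigma(X)/t$. Hence if $\sigma_n(X)\to0$,
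then $\inf_nW\sigma_n=0$ q.e.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:levels} with $m=m_0$. Let first $p>1$, and put $\tau:=t^s$,
\[
c_v:=\big(\sigma(B_v^*)/w(v)\big)^s,\qquad F(v):=\min\{\tau,F^-(v)+c_v\}.
\]
Then $F$ is increasing, and $h_v\le c_v$. If $W\sigma(x)>t$, then $F(v_k(x))=\tau$ for
some $k$. By \eqref{eq:overlap},
\[
\|h\|^p\le\sum_vh_vc_v^{p-1}w(v)=\sum_vh_v\sigma(B_v^*)\le C\tau\sigma(X).
\]
Now \eqref{eq:levelset} gives
$T_{m_0}(\{W\sigma>t\})\le C\tau^{1-p}\sigma(X)=C\sigma(X)/t$.

For $p=1$, let $F(v):=1$ if $\sigma(B_v^*)>tw(v)$, and $F(v):=F^-(v)$ otherwise. Then
$\|h\|\le t^{-1}\sum_vh_v\sigma(B_v^*)\le C\sigma(X)/t$, and we conclude in the same
way.
\end{proof}

\begin{proposition}\label{prop:base}
For every $G\subset X$ we have $\capa_p(b(G))\le C\capa_p(G)$.
\end{proposition}
\begin{proof}
Take $m=m_0$, and let $a$ be admissible for $G$ with $\|a\|<\infty$. The set
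$Z:=\{I\widehat a\ge1/2\}$ has $T_{m_0}(Z)\le C\|a\|^p$. By Theorem~\ref{thm:capacity}
it is enough to show that $G$ is thin at q.e.\ $x\notin Z$. Define the measures
\[
\sigma_n:=\sum_{j\ge n}\sum_{v\in V_j}a_v^pw(v)\delta_v ,
\]
and note that $\sigma_n(X)\to0$.

Let $x\notin Z$ and $y\in G\cap B(x,r_k)$. For $j<k$ we have
$d(v_j(y),v_j(x))\le5r_j$, so that
\[
\sum_{j<k}a_{v_j(y)}\le I\widehat a(x)<\tfrac12,
\qquad\text{and hence}\qquad\sum_{j\ge k}a_{v_j(y)}\ge\tfrac12 .
\]
The vertices $v_j(y)$ with $j\ge k$ lie in $B(x,3r_k)\subset B^*_{v_k(x)}$. Therefore
\[
T_k(G\cap B(x,r_k))\le2^p\sigma_k(B^*_{v_k(x)}).
\]
By Lemma~\ref{lem:upper}, $\|(\theta_k(G,x))_{k\ge n}\|_s\le CW\sigma_n(x)$ for every
$n$. Lemma~\ref{lem:wolff} completes the proof.
\end{proof}

Next we show that a set cannot be thin at many of its own points. We do this on the
tree first. For $x\in Q_v$ and $v\in V_k$, put
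\[
\vartheta_k(A,x):=T_k(A\cap Q_v)/w(v).
\]
Since $Q_v\subset B_v\subset B(x,r_{k-3})$, Theorem~\ref{thm:capacity} gives for
$k\ge m_0+3$
\begin{equation}\label{eq:two densities}
\vartheta_k(A,x)\le C\capa^{r_k}(A\cap B_v)/w(v)\le C\theta_{k-3}(A,x).
\end{equation}

\begin{lemma}\label{lem:kellogg}
Let $A\subset X$. For q.e.\ $x\in A$ we have
$\|(\vartheta_k(A,x))_{k\ge m}\|_s\ge1/2$ for all $m\ge m_0$.
\end{lemma}
\begin{proof}
There are countably many vertices. So we may fix $m$ and assume that $A\subset Q_z$
for some $z\in V_m$. Then $T_m(A)\le w(z)<\infty$.

Let $p=1$, and let $A'$ be the set of $x\in A$ with $\vartheta_k(A,x)<1/2$ for all
$k\ge m$. For each $v\in V^m$ with $Q_v\cap A'\ne\emptyset$, there is a function $a^v$
admissible for $A\cap Q_v$ with $\|a^v\|\le w(v)/2$. If $a$ is admissible for $A'$, then
so is $\sum_va_va^v$, the sum being over these $v$. Its norm is at most $\|a\|/2$. Thus
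$T_m(A')\le T_m(A')/2$, and $A'$ is polar.

Let $p>1$. The set of $a\ge0$ with $\|a\|<\infty$ and $Ia\ge1$ q.e.\ on $A$ is convex. It
is also closed: if $\sum_j\|a^j-a\|<\infty$, then $I(\sum_j|a^j-a|)<\infty$ q.e., and so
$Ia^j\to Ia$ q.e. By uniform convexity, it has an element $a$ of least norm.

Fix $v\in V_k$ with $a_v>0$. Let $t$ be $1$ minus the sum of $a$ over the strict
ancestors of $v$. By minimality, $a_v\le t\le1$. Let $e$ be the sum of $a_{v'}^pw(v')$
over $v$ and its descendants. On these vertices we could replace $a$ by $t$ times any
competitor for $T_k(A\cap Q_v)$. Hence
\[
e\le t^pT_k(A\cap Q_v).
\]
For small $\eps>0$ we may also replace $a_v$ by $a_v-\eps(t-a_v)$ and multiply $a$ by
$1+\eps$ on the strict descendants of $v$. This preserves the condition $Ia\ge1$ q.e.\
on $A$. Differentiating $\|\cdot\|^p$ at $\eps=0$, we find
\[
a_v^{p-1}(t-a_v)w(v)\le e-a_v^pw(v),
\qquad\text{that is,}\qquad t\,a_v^{p-1}w(v)\le e .
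\]
Together these give $a_v^{p-1}\le T_k(A\cap Q_v)/w(v)$. Therefore
$1\le Ia(x)\le\sum_{k\ge m}\vartheta_k(A,x)^s$ for q.e.\ $x\in A$.
\end{proof}

We can now establish the basic properties of the fine topology. The passage from the
last two results to the theorem follows ideas of Fuglede \cite{F}.

\begin{theorem}\label{thm:topology}
Suppose that $X$ is complete and satisfies $\Sp$, where $1\le p<\infty$. Let
$A\subset X$.
\begin{enumerate}
\item[\rm(a)] $\capa^r(\overline A^p)=\capa^r(A)$ for every $r>0$.
\item[\rm(b)] {\rm(Kellogg property)} The set $A\setminus b(A)$ is polar.
\item[\rm(c)] {\rm(Choquet property)} For each $\eps>0$ there is an open set
$G\supset X\setminus b(A)$ with $\capa_p(G\cap A)<\eps$.
\item[\rm(d)] A set is quasiopen if and only if it is the union of a finely open set
and a polar set. A function is quasicontinuous if and only if it is finite and finely
continuous q.e.
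\item[\rm(e)] {\rm(Quasi-Lindel\"of property)} The union of any family of finely open
sets differs by a polar set from the union of a countable subfamily.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be quasiopen, and let $Z:=U\cap b(X\setminus U)$. If $U\cup O$ is open, then
$X\setminus U$ is contained in $O$ near each point of $U$, so $Z\subset b(O)$. By
Proposition~\ref{prop:base}, $Z$ is polar. Thus $U\setminus Z$ is finely open. This
proves one implication in the first part of (d).

(a) Let $u\in N^{1,p}(X)$ with $u\ge1$ on $A$. By Theorem~\ref{thm:EP}, $\{u<1\}$ is
quasiopen. Hence $\{u\ge1\}\cup Z$ is finely closed for some polar set $Z$. So $u\ge1$
q.e.\ on $\overline A^p$, and $\capa^r(\overline A^p)\le\|u\|_r^p$.

(b), (c) For each $k$ and $v\in V_k$, choose $u_v\ge1$ on $A\cap B_v$ with
\[
\|u_v\|_{r_k}^p\le\capa^{r_k}(A\cap B_v)+r_kw(v).
\]
The set $U:=\bigcup_v(B_v\cap\{u_v<1\})$ is a countable union of quasiopen sets, hence
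quasiopen. Its complement $A^*$ contains $A$, and $u_v\ge1$ on $A^*\cap Q_v$. As in
\eqref{eq:two densities}, we get
\[
\vartheta_k(A^*,x)\le C\big(\theta_{k-3}(A,x)+r_k\big).
\]
By Lemma~\ref{lem:kellogg}, $A^*\setminus b(A)$ is polar. This proves (b). Now choose an
open set $O\supset A^*\setminus b(A)$ such that $\capa_p(O)<\eps$ and $G:=U\cup O$ is
open. Then $G\supset X\setminus b(A)$ and $G\cap A\subset O$.

(d) Let $U$ be finely open, and apply (c) to $X\setminus U$. We get an open set
$G\supset U$ such that $G\setminus U$ lies in an open set $O$ of small capacity. Then
$U\cup O=G\cup O$ is open, so $U$ is quasiopen. Adding a polar set preserves
quasiopenness, by Theorem~\ref{thm:EP}. The statement on functions follows by applying
the statement on sets to the preimages of the countably many open intervals with
rational end points.

(e) Let $\{U_i\}$ be the family. For $v\in V_k$, the infimum of
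$T_k(Q_v\setminus\bigcup_{i\in\Lambda}U_i)$ over countable index sets $\Lambda$ is
attained by the union of a minimizing sequence. Taking a further union, we find one
countable $\Lambda$ that works for all $v$. Put
$Y:=X\setminus\bigcup_{i\in\Lambda}U_i$. For any index $i$, minimality gives
\[
T_k(Y\cap Q_v)=T_k((Y\setminus U_i)\cap Q_v)\le T_k(Q_v\setminus U_i).
\]
By \eqref{eq:two densities}, $\|(\vartheta_k(Y,x))_{k\ge n}\|_s\to0$ at every $x\in U_i$.
So $Y\cap\bigcup_iU_i$ is polar by Lemma~\ref{lem:kellogg}.
\end{proof}

For $p=1$, part (a) is the equality asked for in the Open Problem of \cite{L1}. Under a
Poincar\'e inequality it was obtained in \cite{L2}.

\begin{corollary}\label{cor:neighborhood}
If $A$ is $p$-thin at $x\notin A$, then $x$ has a finely open neighborhood disjoint from
$A$.
\end{corollary}
\begin{proof}
An open ball $B$ is finely open, so $\overline A^p\cap B$ lies in the fine closure of
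$A\cap B$. By (a), $\overline A^p$ is thin at $x$. Hence
$\{x\}\cup(X\setminus\overline A^p)$ is finely open.
\end{proof}

\section{Fine continuity}

We begin with Newton-Sobolev functions. Here fine continuity comes first, and Lebesgue
points are deduced from it.

\begin{theorem}\label{thm:sobolev}
Suppose that $X$ is complete and satisfies $\Sp$, and let $u\in N^{1,p}(X)$. Then at
q.e.\ $x\in X$, the function $u$ is $p$-finely continuous and
\[
\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|u-u(x)|^{\kappa p}\,d\mu=0 .
\]
\end{theorem}
\begin{proof}
By Theorems \ref{thm:EP} and \ref{thm:topology}(d), $u$ is finite and finely continuous
q.e. Write $B_k:=B(x,r_k)$ and $e_k:=r_k^p\mu(B_k)^{-1}\int_{B_k}g_u^p\,d\mu$. With
$d\sigma_n:=g_u^p\chi_{\{g_u>n\}}\,d\mu$ we have $e_k\le n^pr_k^p+CW\sigma_n(x)$. So
$e_k\to0$ q.e., by Lemma~\ref{lem:wolff}.

Fix $x$ with all these properties, let $\eps>0$, and put $f:=(|u-u(x)|-\eps)_+$. The set
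$\{f>0\}$ is thin at $x$. Its density in $B_k$ is at most
$\theta_k:=\theta_k(\{f>0\},x)$, which tends to $0$. Let
\[
M_k:=\Big(\frac1{\mu(B_k)}\int_{B_k}f^{\kappa p}\,d\mu\Big)^{1/\kappa}.
\]
Apply $\Sp$ to $\varphi f$, with $\varphi$ a cutoff function between $B_{k+1}$ and $B_k$.
Together with H\"older's inequality this gives
\[
M_{k+1}\le Ce_k+\frac C{\mu(B_k)}\int_{B_k}f^p\,d\mu
\le Ce_k+C\theta_k^{1-1/\kappa}M_k .
\]
The first inequality shows that $M_k$ is finite for large $k$, and the second that
$M_k\to0$. Since $\eps$ was arbitrary, the claim follows by doubling.
\end{proof}

This yields a substitute for the continuity of solutions of elliptic equations.

\begin{corollary}\label{cor:degiorgi}
Assume $\Sp$. Let $\Omega$ be open, and let $u\in N^{1,p}_\loc(\Omega)$ satisfy, for some
$K$,
\[
\int_{B(x,\rho)}g_{(u-t)_\pm}^p\,d\mu\le
\frac K{(\rho'-\rho)^p}\int_{B(x,\rho')}(u-t)_\pm^p\,d\mu
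\]
for all $t\in\R$ and $\rho<\rho'$ with $B(x,\rho')\Subset\Omega$. Then there is a polar
set $Z$ such that $u|_{\Omega\setminus Z}$ is continuous.
\end{corollary}

The hypothesis holds for minimizers and quasiminimizers of the $p$-energy, $p>1$, see
\cite{KS}.

\begin{proof}
By Theorem~\ref{thm:sobolev} and localization, the set $Z$ of non-Lebesgue points is
polar. Let $x\in\Omega\setminus Z$, let $B=B(x,r)$ be small, and let $h>0$. We use De
Giorgi's iteration. Put $B_j:=B(x,(1+2^{-j})r/2)$, $t_j:=u(x)+(1-2^{-j})h$ and
\[
y_j:=\frac1{\mu(B)}\int_{B_j}(u-t_j)_+^p\,d\mu.
\]
Take a cutoff function $\varphi$ between $B_{j+1}$ and the ball halfway to $B_j$, and
apply $\Sp$ to $\varphi(u-t_{j+1})_+$. With the hypothesis and the inequalities of
H\"older and Chebyshev, this gives
\[
y_{j+1}\le C(K)\,4^{jp}\,y_j\,(h^{-p}y_j)^{1-1/\kappa}.
\]
So $y_j\to0$ if $h^{-p}y_0$ is small enough, which is true for small $r$. Then
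$u\le u(x)+h$ a.e.\ in $B(x,r/2)$, and hence at every Lebesgue point in this ball. The
same argument applies to $-u$.
\end{proof}

We turn to $\BV$ functions, so let $p=1$ and $r_*:=r_{m_0}$. For a set $E$ of finite
perimeter and a point $x$, write
\[
\alpha(r):=\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},\qquad
\beta(r):=\frac{rP(E,B(x,r))}{\mu(B(x,r))}.
\]
Multiply the functions approximating $\chi_E$ in $B(x,r)$, truncated to $[0,1]$, by a
cutoff function between $B(x,r/2)$ and $B(x,3r/4)$. Applying $(\mathrm S_1)$ and passing
to the limit, we get
\begin{equation}\label{eq:iso}
\alpha(r/2)\le C_1(\alpha(r)+\beta(r))^\kappa\qquad\text{for }r\le r_* .
\end{equation}
Call $r$ a \emph{good} radius for $x$ if
\[
r^{-1}\mu(E\cap B(x,5r))\le\tfrac12P(E,B(x,r)).
\]
If $r$ is not good, then $\alpha(r)+\beta(r)\le C\alpha(5r)$. Hence we can fix
$\gamma=\gamma(\kappa,C_S)\in(0,1)$ so small that, for $r\le r_*$,
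\begin{align}
\alpha(r),\beta(r)\le\gamma\quad&\Longrightarrow\quad
\alpha(r/2)\le\tfrac12(\alpha(r)+\beta(r)),\label{eq:decay1}\\
r\text{ not good},\ \alpha(5r)\le\gamma\quad&\Longrightarrow\quad
\alpha(r/2)\le C_2\alpha(5r)^\kappa\le\tfrac12\alpha(5r).\label{eq:decay2}
\end{align}
Let $E_\gamma$ be the Borel set of points $x$ at which
$\liminf_{r\to0}\alpha(r)\ge\gamma$.

The first part of the next result extends Ambrosio's density estimate \cite{A}. Like his
proof, ours exploits the lower semicontinuity of perimeter.

\begin{proposition}\label{prop:dichotomy}
Assume $(\mathrm S_1)$, and let $P(E,X)<\infty$.
\begin{enumerate}
\item[\rm(i)] At $\mathcal H$-almost every $x\notin E_\gamma$, both $\alpha(r)$ and
$\beta(r)$ tend to $0$ as $r\to0$.
\item[\rm(ii)] If $A\subset E_\gamma$ and $r\le r_*$, then
\[
\capa^r(A)\le CP(E,A(r))+Cr^{-1}\mu(E\cap A(r)).
\]
\end{enumerate}
\end{proposition}

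\begin{proof}
(i) Put $S:=X\setminus E_\gamma$. We first show that $P(E,S)=0$. Let $Z$ be the Borel set
of points $x$ with $P(E,B(x,r))=O(r^{Q+1})$ as $r\to0$. By \eqref{eq:Q}, a subset of a
fixed small ball can be covered by $O(r^{-Q})$ balls of radius $r$ centered in the subset.
Splitting $Z$ into countably many such subsets, on which the bound is uniform, we see
that $P(E,Z)=0$.

Suppose that $x\in S$ has no good radii near $0$. Choose a small $t$ with
$\alpha(t)<\gamma$. By \eqref{eq:decay2}, the sequence $\alpha(10^{-j}t)$ decays faster than
any geometric sequence. So $\alpha(r)=O(r^{Q+2})$. As small radii are not good, this gives
$x\in Z$. Thus every $x\in S\setminus Z$ has arbitrarily small good radii.

Let $K\subset S\setminus Z$ be compact and let $\rho>0$ be small. By compactness and the
Vitali covering lemma, there are finitely many disjoint balls $B(x_i,t_i)$, with
$x_i\in K$ and good radii $t_i<\rho$, whose triples cover $K$. Let $\varphi_i$ be a cutoff
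function between $B(x_i,3t_i)$ and $B(x_i,4t_i)$, and let $\psi:=1-\max_i\varphi_i$. By
\eqref{eq:leibniz} with $\Omega=X\setminus K$,
\begin{align*}
\|D(\psi\chi_E)\|(X)&\le P(E,X\setminus K)+\sum_it_i^{-1}\mu(E\cap B(x_i,5t_i))\\
&\le P(E,X\setminus K)+\tfrac12P(E,K(\rho)).
\end{align*}
Also $\|\psi\chi_E-\chi_E\|_{L^1}\le\rho P(E,X)$. Letting $\rho\to0$ and using lower
semicontinuity, we get $P(E,K)\le\frac12P(E,K)$. So $P(E,K)=0$, and $P(E,S)=0$ by inner
regularity.

For $t>0$ and any open $U\supset S$, the $5$-covering theorem gives
\[
\mathcal H\big(\{x\in S:\limsup\nolimits_{r\to0}\beta(r)>t\}\big)\le Ct^{-1}P(E,U).
\]
By outer regularity, $\beta(r)\to0$ at $\mathcal H$-almost every $x\in S$. At such a point
choose $r\le r_*$ with $\alpha(r)<\gamma$ and $\beta\le\gamma$ on $(0,r]$. Iterating
\eqref{eq:decay1} shows that $\alpha(2^{-j}r)$ stays below $\gamma$ and tends to $0$.
Doubling takes care of the other radii.

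(ii) Let $x\in A$. If $\alpha(r)\ge\gamma/2$, put $t:=r$. Otherwise there is $t=2^{-j}r$
with $\alpha(t)<\gamma/2\le\alpha(t/2)$, and then $\beta(t)\ge\gamma/2$ by
\eqref{eq:decay1}. In both cases, a cutoff function gives
\[
\capa^r(B(x,5t))\le C\frac{\mu(B(x,t))}t
\le CP(E,B(x,t))+Cr^{-1}\mu(E\cap B(x,t)).
\]
Now use the $5$-covering theorem and subadditivity.
\end{proof}

For a measurable function $u$, let $L_u(y)$ be the set of $\tau\in[-\infty,\infty]$ such
that $u^{-1}(W)$ has positive upper density at $y$ for every neighborhood $W$ of $\tau$.
This set is compact and nonempty. Its extreme values are the lower and upper approximate
limits of $u$, and it contains the jump values $u^1(y),\dots,u^n(y)$ used in \cite{LS,L1}.

\begin{theorem}\label{thm:BV}
Suppose that $X$ is complete and satisfies $(\mathrm S_1)$, and let $u\in\BV(X)$. Then for
$\mathcal H$-almost every $x\in X$, the set $L_u(x)$ consists of at most $1/\gamma$ real
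numbers, and $L_u$ is $1$-finely upper hemicontinuous at $x$. That is, for every open
$W\supset L_u(x)$ there is a $1$-finely open set $U\ni x$ with
\[
L_u(y)\subset W\qquad\text{for all }y\in U .
\]
\end{theorem}

\begin{proof}
By the coarea inequality there is a countable dense set $D\subset\R\setminus\{0\}$ such that
$\{u>t\}$ has finite perimeter for $t\in D$. We can also arrange that
$\liminf P(\{u>t\},X)=0$ as $t\to\infty$, and as $t\to-\infty$, within $D$. Let $\mathcal J$
consist of the intervals $(t,t']$, $(t,\infty]$ and $[-\infty,t]$ with $t,t'\in D$. Each set
$E^J:=u^{-1}(J)$, $J\in\mathcal J$, has finite perimeter.

Let $Z$ be the union of the exceptional sets of Proposition~\ref{prop:dichotomy}(i) for all
the $E^J$. It is $\mathcal H$-null, hence polar by Remark~\ref{rmk:content}. By construction,
\begin{equation}\label{eq:upper to lower}
\text{if $y\notin Z$ and $E^J$ has positive upper density at $y$, then }y\in E^J_\gamma .
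\end{equation}

Let $x\notin Z$. Finitely many distinct points of $L_u(x)$ lie in the interiors of disjoint
intervals $J\in\mathcal J$. By \eqref{eq:upper to lower}, the corresponding disjoint sets $E^J$
have lower density at least $\gamma$ at $x$. So $L_u(x)$ has at most $1/\gamma$ points.

If $\infty\in L_u(x)$, then $x\in\bigcap_{t\in D}\{u>t\}_\gamma$. By
Proposition~\ref{prop:dichotomy}(ii), the capacity of this intersection is at most
\[
C\inf_{t\in D}\big(P(\{u>t\},X)+\mu(\{u>t\})\big)=0 .
\]
The value $-\infty$ is excluded in the same way, outside a polar set.

Finally let $W\supset L_u(x)$ be open. The compact set $[-\infty,\infty]\setminus W$ is covered
by the interiors of finitely many $J_i\in\mathcal J$ such that $E^{J_i}$ has density zero at
$x$. For $E=E^{J_i}$, we have $\alpha(r),\beta(r)\to0$ at $x$, since $x\notin Z$. Thus
Proposition~\ref{prop:dichotomy}(ii) gives
\[
\frac{r\capa^r(E_\gamma\cap B(x,r))}{\mu(B(x,r))}\le C\big(\alpha(2r)+\beta(2r)\big)\to0 .
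\]
So each $E^{J_i}_\gamma$ is $1$-thin at $x$. By \eqref{eq:upper to lower},
\[
A:=\{y:L_u(y)\not\subset W\}\subset Z\cup\bigcup_iE^{J_i}_\gamma .
\]
Hence $A$ is $1$-thin at $x\notin A$, and Corollary~\ref{cor:neighborhood} provides $U$.
\end{proof}

We close with three examples of spaces that are covered by our results but not by the earlier
theory.

\begin{example}
Consider a rectifiable $n$-varifold in a Euclidean space, $n\ge2$, with multiplicity at least
$1$ and bounded generalized mean curvature. Let $\mu$ be its weight measure, let $X$ be the
support of $\mu$ with the Euclidean distance, and assume that $\sup_x\mu(B(x,1))<\infty$. By the
monotonicity formula, $\mu(B(x,r))$ is comparable to $r^n$ for $x\in X$ and $r\le1$.

The Michael--Simon inequality \cite{MS} and smoothing give
\[
\|u\|_{L^{n/(n-1)}(\mu)}\le C\int_X(\lip_au+|u|)\,d\mu
\]
for compactly supported Lipschitz $u$, where $\lip_a$ is the asymptotic Lipschitz constant. By
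\cite{EB}, any $u\in N^{1,1}(X)$ is the $L^1$-limit of such functions $u_j$ with
$\lip_au_j\to g_u$ in $L^1$. Hence $(\mathrm S_1)$ holds, and with it $\Sp$ for all $p$.

Thus Theorems \ref{thm:topology}, \ref{thm:sobolev} and \ref{thm:BV} and
Corollary~\ref{cor:degiorgi} hold on $X$, whatever its singular set looks like. Here $\mathcal H$
is comparable to $\mathcal H^{n-1}$. The $(1,1)$-Poincar\'e inequality already fails for the union
of two complex lines in $\mathbb C^2$.
\end{example}

The next example shows that the exceptional set in Corollary~\ref{cor:degiorgi} cannot be made
smaller.

\begin{example}
Let $K\subset\R^n$ be nonempty and closed, with zero $p$-capacity. Let $X\subset\R^{n+1}$ be the
union of the graphs of $0$ and $\dist(\cdot,K)$, equipped with $\mathcal H^n$. Adding the Sobolev
inequalities of the two graphs gives $\Sp$. Let $u$ be $0$ on the first graph and $1$ elsewhere.
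Projecting to $\R^n$, we see that $p$-almost every curve avoids $K\times\{0\}$. So $g_u=0$, and $u$
minimizes the $p$-energy. Yet $u$ has an essential discontinuity at every point of $K\times\{0\}$.
In particular, the Poincar\'e and Harnack inequalities fail.
\end{example}

Lastly, $\Sp$ is not an open ended condition, in contrast with the Poincar\'e inequality \cite{KZ}.

\begin{example}\label{ex:no improvement}
Let $p>1$ and $\omega(t):=t^{p-1}\log^p(e/t)$. Equip $\R$ with the weight
$\varrho(x):=\omega(\dist(x,\Z))$. We claim that $\Sp$ holds, with $\kappa=2$, on intervals $B$ of
every radius $r$.

If $r\ge1/6$, or if the center of $B$ is at distance at least $2r$ from $\Z$, this follows from
H\"older's inequality, because $\omega^{-1/(p-1)}$ is integrable at $0$. Otherwise we may assume
$B\subset(-3r,3r)$. On this interval
\[
(|x|/3r)^{p-1}\omega(3r)\le\varrho(x)\le C\omega(3r),
\]
and $\mu(B)$ is comparable to $r\omega(3r)$. Integrate an upper gradient $g$ from $x$ to the end point
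$\pm3r$ on the same side of $0$. H\"older's inequality then gives
\[
|u(x)|^p\le C\log^{p-1}\Big(\frac{3r}{|x|}\Big)\,\frac{r^p}{\mu(B)}\int_{\R}g^p\,d\mu ,
\]
and the claim follows.

Now let $X:=\R\times\N\subset\R^2$, with the weight $\varrho(jx)$ on the $j$th line. By scaling, $X$
satisfies $\Sp$ with $R=1$. If $1\le q<p$, then $1/\dist(jx,\Z)$ is locally in $L^q(\mu)$, so
$q$-almost every curve in the $j$th line avoids $j^{-1}\Z$. The characteristic function of
$(0,1/j)\times\{j\}$ therefore has zero minimal $q$-weak upper gradient. Testing $(\mathrm S_q)$ with
it on a ball of fixed radius would give $j^{-1/\kappa}\le Cj^{-1}$ for all large $j$. Thus
$(\mathrm S_q)$ fails for every $q<p$.
\end{example}

\end{document}
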